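\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\es}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sT}{\mathscr T}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Graded Representations of Divergence-Free Lie Algebras\\ with Finite Multiplicities}
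\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The divergence-free Lie algebras of Dokovic and Zhao generalize the Lie algebra of volume-preserving vector fields on a torus. Chen determined their multiplicity-free graded modules in dimension at least three. We classify all their irreducible graded modules with finite-dimensional homogeneous subspaces, in every dimension at least two and for every grading group. Each such module is a submodule of a tensor module or a highest weight module with an explicitly described top.
\end{abstract}

\section{Introduction}

The divergence zero vector fields on a torus form a Lie algebra of Cartan type $S$. Dokovic and Zhao \cite{DZ} replaced the character lattice of the torus by an arbitrary spanning subgroup $\G$ of the dual of a finite-dimensional space $D$, and obtained simple $\G$-graded Lie algebras $\cS(\G,D)$. The smallest one, with $\dim D=2$ and $\G\simeq\Z^2$, is the centerless Virasoro-like algebra.

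For Lie algebras of Witt type, the irreducible modules with finite weight multiplicities (Harish-Chandra modules) are well understood. Mathieu \cite{Ma} classified them for the Virasoro algebra, and Lu and Zhao \cite{LZ} for the higher rank Virasoro algebras. Billig and Futorny \cite{BF} did so for all vector fields on a torus, where the bounded ones come from the tensor modules of Shen \cite{Sh} and Larsson \cite{La}. The last two classifications rest on Mathieu's theorem. This route is closed in type $S$, where there is no Virasoro subalgebra.

Chen \cite{C} classified the irreducible and the indecomposable graded $\cS(\G,D)$-modules with homogeneous subspaces of dimension at most one, for $\dim D\ge3$. For the torus, Talboom \cite{T} and Dubsky, Guo, Yao and Zhao \cite{DGYZ} determined when tensor modules are irreducible. Billig and Talboom \cite{BT} classified the modules that carry a compatible action of the Laurent polynomials. The semidirect product with the Laurent polynomials was studied by Li, Tan and Wang \cite{LTW} and by Mukherjee \cite{Mu}. Mukherjee classified its irreducible Harish-Chandra modules on which the nonconstant monomials act nontrivially, and records the problem for the vector fields alone as open. For the Virasoro-like algebra, Lin and Tan \cite{LT} and Lin and Su \cite{LS} determined the unbounded modules. Partial results on the bounded ones are in \cite{JL,GL}, and Guo and Liu \cite{GL} conjectured that the irreducible ones are subquotients of tensor modules.

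In this paper we classify all irreducible graded $\cS(\G,D)$-modules with finite-dimensional homogeneous subspaces (Theorem \ref{main}). We assume no bound on the multiplicities and no action of the group algebra. We allow $\dim D=2$, and $\G$ need not be finitely generated. This solves the problem just mentioned and proves the conjecture of Guo and Liu. We also settle the case $\dim D=2$ of Chen's theorem, including the indecomposable modules (Corollary \ref{cor}).

The main new point is that bounded modules satisfy quadratic identities (Lemmas \ref{nil}--\ref{diff}). These are analogues of the differentiator identities of \cite{BF}, but we obtain them from the spectrum of an abelian subalgebra. Several other ideas are borrowed. Annihilating vectors by polynomial ideals goes back to Kac and Radul \cite{KR}. Lemma \ref{embed} is a dual variant of the $A$-cover of \cite{BF}, and Lemma \ref{jet} follows the method of jets in \cite{B,BT,GL}. The use of quartic terms in Lemma \ref{irr} appears in \cite{DGYZ}. Lemma \ref{half} starts from generalized highest weight vectors as in \cite{LZ,LS}, and Lemma \ref{fin} adapts arguments of Billig and Zhao \cite{BZ} and of \cite{LS}.

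The base field $\F$ is algebraically closed of characteristic $0$. Section 2 introduces the algebras and the modules and states the main theorem. Section 3 proves a nilpotency property for the Virasoro-like algebra. Section 4 classifies the bounded modules, and Section 5 the unbounded ones.

\section{The Algebras and Their Modules}

Let $D$ be a finite-dimensional vector space and $\G$ an additive subgroup of $D^*$. Let $A=\F[\G]$ be the group algebra, with basis $\{x^\al\}$. Put $\cS_0=0$ and $\cS_\al=x^\al\ker\al$ for $\al\neq0$. Then $\cS=\cS(\G,D)=\bigoplus_{\al\in\G}\cS_\al$ is a Lie algebra with
\begin{equation}\label{br}
[x^\al\pa,x^\be\pa']=x^{\al+\be}\big(\be(\pa)\pa'-\al(\pa')\pa\big).
\end{equation}
It acts on $A$ by $x^\al\pa.x^\be=\be(\pa)x^{\al+\be}$.

Let $\bG\subseteq D^*$ be the span of $\G$. Unless stated otherwise, we assume only that $n=\dim\bG\geq2$. The simple algebras of \cite{DZ} are those with $\bG=D^*$; the others will be needed for the tops of highest weight modules. Note that $\G$ is Zariski dense in $\bG$. Elements of $D^*$ are called {\it independent} if they are linearly independent over $\F$. We put $W=\G\otimes_\Z\F$ and $K=\ker(W\to\bG)$. Polynomial functions on $\G$ are regarded as polynomial functions on $W$.

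\begin{lemma}\label{gen}
{\rm(i)} If $\al,\be\in\G$ are independent, then $[\cS_\al,\cS_\be]=\cS_{\al+\be}$.

{\rm(ii)} If $\be_1,\dots,\be_k\in\G$ span a space of dimension at least $2$, then $\cS_{\be_1+\dots+\be_k}$ lies in the subalgebra generated by the $\cS_{\be_i}$.

{\rm(iii)} Given finitely many affine lines in $D^*$, every nonzero $\ga\in\G$ is a sum of two independent elements of $\G$ that lie on none of them.
\end{lemma}

\pf For (i), take $\be(\pa)=1$ in (\ref{br}). The vectors $\pa'-\al(\pa')\pa$ with $\pa'\in\ker\be$ fill $\ker(\al+\be)$.

For (ii), we may assume that all $\be_i$ and their sum $\ga$ are nonzero, and by (i) that $k\ge3$. Some $\be_i$ is independent of $\ga$. If the other terms do not lie on one line through $0$, split off $\be_i$ and use induction and (i). If they do, that line contains neither $\be_i$ nor $\ga$, and we split off one of the other terms instead.

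Part (iii) follows from Zariski density.\epf

Except inside the proof of Lemma \ref{nil}, modules and submodules are graded, and isomorphisms preserve degrees. A module $V$ has {\it finite multiplicities} if all $\dim V_\theta<\infty$. It is {\it bounded} if these dimensions are bounded, and {\it nontrivial} if $\cS V\neq0$. Its {\it support} is $\{\theta\mid V_\theta\ne0\}$. An irreducible weight module over the full divergence zero algebra $\cS\oplus D$ is the same as an irreducible graded $\cS$-module together with a choice of the weight of $V_0$.

Let $\cU=\bigoplus_\ga\cU_\ga$ be the enveloping algebra of $\cS$. We use the following standard facts. A nonzero homogeneous subspace of an irreducible module is a simple $\cU_0$-module, and it determines the module. Every simple $\cU_0$-subquotient of $V_\theta$ is the degree $\theta$ part of an irreducible subquotient of $V$.

It is convenient to parametrize $\cS$ by bivectors. Define $\iota_\al(\pa\wedge\pa')=\al(\pa)\pa'-\al(\pa')\pa$, and put $\pi(\al,\be)=\be(\iota_\al\pi)$ for $\pi\in\Lambda^2D$. For $\al\ne0$, the map $\iota_\al:\Lambda^2D\to\ker\al$ is onto, with kernel $\Lambda^2\ker\al$. Let $\al\otimes\pa$ act on $D^*$ by $\be\mapsto\be(\pa)\al$ and on $D$ by $\pa'\mapsto-\al(\pa')\pa$. Set
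\[
L_\al(\pi)=x^\al\iota_\al\pi,\qquad e_\al(\pi)=\al\otimes\iota_\al\pi .
\]
The restrictions of the $e_\al(\pi)$ to $\bG$ are nilpotent and span $sl(\bG)$. We have $e_\al(\pi)\pi'=-\iota_\al\pi\wedge\iota_\al\pi'$, so $e_\al(\pi)\pi=0$. Formula (\ref{br}) becomes
\begin{equation}\label{br2}
[L_\al(\pi),L_\be(\pi')]=L_{\al+\be}\big(\pi(\al,\be)\pi'+e_\al(\pi)\pi'\big).
\end{equation}

An {\it $A\cS$-module} is a graded module over both $A$ and $\cS$ in which $Y(av)=(Y.a)v+aYv$ for $Y\in\cS$ and $a\in A$. It has the form $A\otimes U$, with
\begin{equation}\label{AS}
L_\al(\pi)(x^\be\otimes u)=x^{\al+\be}\otimes\big(\pi(\al,\be)+\tau_\al(\pi)\big)u .
\end{equation}
Here $\tau_\al(\pi)\in\End U$ is linear in $\pi$ and vanishes when $\iota_\al\pi=0$. By (\ref{br2}), such a family $\tau$ defines a module if and only if
\begin{equation}\label{tau}
\begin{aligned}
{}[\tau_\al(\pi),\tau_\be(\pi')]={}&\pi(\al,\be)\big(\tau_{\al+\be}(\pi')-\tau_\be(\pi')\big)\\
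&+\tau_{\al+\be}\big(e_\al(\pi)\pi'\big)-\pi'(\al,\be)\tau_\al(\pi).
\end{aligned}
\end{equation}
The Shen--Larsson modules are the solutions $\tau_\al(\pi)=\pi(\al,\mu)+e_\al(\pi)$ with $\mu\in D^*$. One of them is $\sE=A\otimes\Lambda^2D$, with $\mu=0$. By (\ref{br2}), the map $\sE\to\cS$, $x^\al\otimes\pi\mapsto L_\al(\pi)$, is a surjective homomorphism of $\cS$-modules. Through this map we let elements of $\sE$ act on $\cS$-modules.

A {\it twist} is an additive map $\nu:\G\to\Lambda^2D^*=(\Lambda^2D)^*$ such that $\nu_\al(\pi)=0$ whenever $\iota_\al\pi=0$. Equivalently, $\nu_\al\wedge\al=0$ for all $\al$.

\begin{lemma}\label{twist}
The twists are the maps $\nu_\al=\al\wedge\mu+\phi(\al)$, where $\mu\in D^*$, the map $\phi:\G\to\Lambda^2\bG$ is additive, and $\phi=0$ if $n\geq3$.
\end{lemma}

\pf These maps are twists. Conversely, write $\nu_\al=\al\wedge\mu_\al$ for $\al\ne0$. Polarizing $\nu_\al\wedge\al=0$ gives $\al\wedge\be\wedge(\mu_\al-\mu_\be)=0$. So the lines $\mu_\al+\F\al$ and $\mu_\be+\F\be$ meet whenever $\al,\be$ are independent. Fix independent $\es_1,\es_2\in\G$. After subtracting some $\al\wedge\mu$ from $\nu_\al$, their two lines meet at $0$.

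If $n=2$, all the lines now lie in $\bG$, as required. If $n\geq3$ and $\al$ is outside the plane spanned by $\es_1,\es_2$, then the line of $\al$ meets this plane only once. It therefore passes through $0$, so $\nu_\al=0$. Such $\al$ generate $\G$.\epf

Let $\nu$ be a twist and $U$ a finite-dimensional irreducible $sl(\bG)$-module. The {\it tensor module} $\sT(\nu,U)$ is defined by (\ref{AS}) with
\[
\tau_\al(\pi)=\nu_\al(\pi)+e_\al(\pi).
\]
The extra term $\phi$ does not affect (\ref{tau}): for $n=2$, the space $\Lambda^2\bG$ is one-dimensional and is killed by $e_\al(\pi)$. Shifting the grading only changes $\mu$ by an element of $\G$.

We say that $\nu$ is {\it of de Rham type} if $\nu_\al=\al\wedge\mu$ with $\mu\in\bG$. The pair $(\nu,U)$ is {\it exceptional} if, in addition, $U\simeq\Lambda^k\bG$ for some $k$. In that case we write $\Omega^k_\mu$ for the tensor module. By Cartan's formula,
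\[
\dd:\Omega^k_\mu\to\Omega^{k+1}_\mu,\qquad x^\be\otimes\omega\mapsto x^\be\otimes(\be+\mu)\wedge\omega,
\]
is a homomorphism of $\cS$-modules. Put $\sD_{\mu,k}=\dd\Omega_\mu^k$ for $0\le k\le n-2$. Its homogeneous subspaces have dimension $\binom{n-1}{k}$, except that the one of degree $-\mu$ is zero if $\mu\in\G$. For $\bG=D^*$, the module $\sD_{\mu,0}$ is the module $\mathscr M'_\mu$ of \cite{C}.

\begin{lemma}\label{irr}
{\rm(i)} If $(\nu,U)$ is not exceptional, then $\sT(\nu,U)$ is irreducible.

{\rm(ii)} The modules $\sD_{\mu,k}$ are irreducible. Every nontrivial irreducible subquotient of an $\Omega^j_\mu$ is one of them.
\end{lemma}

\pf (i) Identify each homogeneous subspace with $U$. On the one of degree $\theta$, the element $L_{\ga-\al}(\pi)L_\al(\pi)$ acts by
\begin{equation}\label{quart}
\big(\pi(\ga-\al,\theta)+\pi(\ga,\al)+\nu_{\ga-\al}(\pi)+e_{\ga-\al}(\pi)\big)\big(\pi(\al,\theta)+\nu_\al(\pi)+e_\al(\pi)\big).
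\end{equation}
This is a polynomial of degree at most $4$ in $\al$. Its coefficients are the actions of elements of $\cU_\ga$ that do not depend on $\theta$ or $U$. The quartic part gives an element acting as $x^\ga\otimes e_\al(\pi)^2$.

If $\nu$ is not of de Rham type and $\ga\neq0$, there is also an element acting as $x^\ga\otimes1$. Indeed, if $\mu\notin\bG$, use $x^\ga\pa$ with $\bG(\pa)=0$ and $\mu(\pa)=1$. If $\mu\in\bG$, then $n=2$. Every linear map $\bG\to\Lambda^2\bG$ is then of de Rham type, so $\nu_\kappa(\pi)\neq0$ for some $\kappa\in K$ and some $\pi$. At $\al=s\kappa$, the coefficient of $s^2$ in (\ref{quart}) is $-\nu_\kappa(\pi)^2$.

Let $M\neq0$ be a submodule. The subspace $M'=\bigcap_\theta M_\theta$ of $U$ is $sl(\bG)$-stable, so it suffices to show $M'\ne0$. This is now clear if $\nu$ is not of de Rham type. Otherwise $U$ is not an exterior power, so the square of a root vector is nonzero on $U$. By density, the span $I\subseteq\End U$ of the $e_\al(\pi)^2$ is then a nonzero $sl(\bG)$-submodule. Hence its common kernel is $0$ and $IU=U$. If $M_\theta\ne0$, we get $0\neq IM_\theta\subseteq M'$.

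(ii) Let $\la=\theta+\mu\ne0$. The degree $\theta$ part of $\sD_{\mu,k}$ is $\la\wedge\Lambda^k\bG\simeq\Lambda^k(\bG/\F\la)$. Take $\al\in\G$ independent of $\la$, and $\pa,\pa'\in\ker\al$ with $\la(\pa)=0$ and $\la(\pa')=1$. Then
\begin{equation}\label{slbar}
(x^{-\al}\pa')(x^\al\pa):\quad\la\wedge\eta\longmapsto\la\wedge(\al\otimes\pa)\eta .
\end{equation}
These $\al\otimes\pa$ span $sl(\bG/\F\la)$, so the degree $\theta$ part is a simple $\cU_0$-module.

Next take $\eta=\eta_1\wedge\dots\wedge\eta_k$ with $\la,\al,\eta_1,\dots,\eta_k$ independent. Take $\pa$ killing $\al$ and the $\eta_i$, with $\la(\pa)=1$. Then $x^\al\pa$ sends $\la\wedge\eta$ to $(\la+\al)\wedge\eta\neq0$. Any two degrees in the support are joined by two such steps. So $\sD_{\mu,k}$ is irreducible.

Finally, the complex $(\Omega^\bullet_\mu,\dd)$ is exact outside degree $-\mu$, and a module concentrated in one degree is trivial. Also $\dd\Omega^{n-1}_\mu\simeq\sD_{\mu,0}$, because $\Omega^n_\mu\simeq\Omega^0_\mu$. This gives the last assertion.\epf

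\begin{theorem}\label{iso}
The modules $\sT(\nu,U)$ with $(\nu,U)$ not exceptional and the modules $\sD_{\mu,k}$ are pairwise non-isomorphic, where $U$ is taken up to isomorphism.
\end{theorem}

\pf By (\ref{quart}), the only eigenvalue of $L_{-\al}(\pi)L_\al(\pi)$ in degree $\theta$ is
\begin{equation}\label{eig}
-\big(\pi(\al,\theta)+\nu_\al(\pi)\big)^2 .
\end{equation}
As $\theta$ and $\pi$ vary, these eigenvalues determine $\nu$. An isomorphism between two of the listed tensor modules commutes with all $x^\ga\otimes1$, or else it commutes with all $x^\ga\otimes e_\al(\pi)^2$ and $IU=U$. In both cases it is independent of the degree, so it is an isomorphism of $sl(\bG)$-modules. The operators $e_\al(\pi)^2$ vanish on $\sD_{\mu,k}$, which separates it from the listed tensor modules with the same twist. Formula (\ref{slbar}) determines $k$.\epf

Now suppose $\bG=D^*$. Let $\ell:\G\to\Z$ be a surjective homomorphism, with kernel $\G_0$. It grades $\cS=\bigoplus_j\cS^j$, with $\cS^0=\cS(\G_0,D)$. Given an irreducible $\G_0$-graded $\cS^0$-module $X$, let the $\cS^j$ with $j>0$ act on it by zero. The induced $\cS$-module has a unique irreducible quotient, which we denote by $\sL(\ell,X)$. We define the {\it admissible} modules $X$ in two cases.

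\begin{itemize}
\item[(a)] If $\dim\bG_0\geq2$, they are the modules of Theorem \ref{iso} for the pair $(\G_0,D)$.
\item[(b)] If $\dim\bG_0=1$, then $\dim D=2$ and $\cS^0$ is abelian. Fix $\pi\neq0$ and $\be\in\G$ with $\ell(\be)=1$, and write $L_\al=L_\al(\pi)$. For a function $\psi:\G_0\to\F$ with $\psi(0)=0$, let $X_\psi\subseteq\F[\G_0]$ be the unital subalgebra generated by the elements $\psi(\al)x^\al$. Let $L_\al$ act on it as $\pi(\be,\al)^{-1}\psi(\al)x^\al$ for $0\neq\al\in\G_0$. The admissible modules are the $X_\psi$ for which $\psi$ is nonzero and {\it exp-polynomial}, that is, its translates span a finite-dimensional space.
\end{itemize}

The admissible $X_\psi$ are irreducible. Indeed, if $\psi(\al)\neq0$, the linearly recurrent sequence $\psi(j\al)$ cannot vanish for all $j<0$, so $x^{-\al}\in X_\psi$.

Our main result is the following.

\begin{theorem}\label{main}
Suppose $\dim D\geq2$, and let $\G$ be any subgroup spanning $D^*$. Up to a shift of the grading, the irreducible graded $\cS(\G,D)$-modules with finite multiplicities are exactly:
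\begin{itemize}
\item[\rm(i)] the one-dimensional trivial module;
\item[\rm(ii)] $\sT(\nu,U)$, with $(\nu,U)$ not exceptional;
\item[\rm(iii)] $\sD_{\mu,k}$, with $\mu\in D^*$ and $0\le k\le\dim D-2$;
\item[\rm(iv)] $\sL(\ell,X)$, with $X$ admissible.
\end{itemize}
The modules in {\rm(i)--(iii)} are bounded. Those in {\rm(iv)} are unbounded, and they determine $\ell$ and $X$.
\end{theorem}

For $\dim D\geq3$, the only nontrivial multiplicity-free modules in this list are the $\sD_{\mu,0}$, in agreement with \cite{C}. For $\dim D=2$ there are twists not of de Rham type exactly when $\G$ has rank greater than $2$, and they give further ones.

\begin{corollary}\label{cor}
Suppose $\dim D=2$ and $\bG=D^*$. Fix $\pi\ne0$ and write $L_\al=L_\al(\pi)$. For a nonzero additive map $\phi:\G\to\F$, let $\mathscr A_\phi=\bigoplus_{\be\in\G}\F v_\be$ be the module with
\[
L_\al v_\be=\pi(\al,\be)v_{\al+\be}\quad(\be\ne0),\qquad L_\al v_0=\phi(\al)v_\al .
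\]
Let $V$ be indecomposable with all $\dim V_\theta\leq1$. Up to a shift, $V$ is the trivial module, some $\sD_{\mu,0}$, some $\sT(\nu,\F)$ with $\nu$ not of de Rham type, some $\mathscr A_\phi$, or the graded dual of some $\mathscr A_\phi$.
\end{corollary}

The proofs occupy the remaining three sections.

\section{The Case $\dim D=2$ and $\G\simeq\Z^2$}

In this section $\cS$ is the centerless Virasoro-like algebra. It is spanned by elements $L_{i,k}$, with $L_{0,0}=0$ and
\[
[L_{i,k},L_{j,l}]=(il-jk)L_{i+j,k+l}.
\]
The elements $a_i=L_{i,0}$ commute with each other.

\begin{lemma}\label{nil}
Let $V$ be a graded module with all $\dim V_{i,k}\le N$. Let $s\geq1$ and $f=\sum_i f_iT^i=T^s(T-1)^{8N}$. Then $F=\sum_if_ia_ia_{-i}$ satisfies $F^NV=0$.
\end{lemma}

\pf Suppose not. After a shift, $F$ has a nonzero eigenvalue on $V_{0,0}$. We derive a contradiction in five steps.

Let $R=\F[t^{\pm1}]$ and $p'=t\,dp/dt$. Define linear maps $J_k:R\to\cS$ by $J_k(t^i)=L_{i,k}$. Then
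\begin{equation}\label{J}
[J_k(p),J_l(q)]=J_{k+l}(lp'q-kpq'),\qquad[a_i,J_k(p)]=ikJ_k(t^ip).
\end{equation}
In particular, for $u,p,q\in R$ and $k\geq1$,
\begin{align}
[J_{\pm1}(up),J_{\pm k}(u^kq)]&=\pm J_{\pm(k+1)}\big(u^{k+1}(kp'q-pq')\big),\label{J1}\\
[J_1(up),J_{-1}(uq)]&=-J_0\big((u^2pq)'\big).\label{J2}
\end{align}
We work in the $\cS$-module $\widehat V=\bigoplus_k\widehat V_k$, where $\widehat V_k=\prod_iV_{i,k}$.

\step{Step 1. A common eigenvector of the $a_i$.}

Let $P_0$ be the degree zero part of the commutative algebra generated by the $a_i$. It has an eigenvector in $V_{0,0}$ whose character is nonzero on $F$. This character is then nonzero on some $a_ra_{-r}$ with $r\geq1$. Let $Y_i\subseteq V_{i,0}$ be its eigenspaces. The maps $a_r:Y_i\to Y_{i+r}$ are bijective. So the fixed space of $a_r$ in $\prod_iY_i$ is nonzero and finite-dimensional. It is stable under all $a_i$, so it contains a vector $w\neq0$ with
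\begin{equation}\label{chi}
a_iw=\chi_iw,\qquad\chi_r\chi_{-r}\neq0,\qquad\sum_if_i\chi_i\chi_{-i}\neq0 .
\end{equation}

\step{Step 2. A polynomial annihilating $w$.}

For $j\geq1$, let $\Sigma_{j,k}$ consist of $0$ and the eigenvalues of $a_ja_{-j}$ on the spaces $V_{i,k}$, $i\in\Z$. The nonzero eigenvalues depend only on $i$ modulo $j$, since $a_{\pm j}$ are injective on the corresponding eigenspaces. Hence
\begin{equation}\label{spec}
|\Sigma_{j,k}|\leq jN+1,\qquad\prod_{c\in\Sigma_{j,k}}(a_ja_{-j}-c)^N\,\widehat V_k=0 .
\end{equation}
For $k=\pm1$, (\ref{J}) gives $a_ra_{-r}J_k(p)w=J_k(c_kp)w$, where
\[
c_k=(\chi_r+krt^r)(\chi_{-r}-krt^{-r}).
\]
By (\ref{spec}), $J_k(p)w=0$ whenever $p$ is divisible by $\prod_{c\in\Sigma_{r,k}}(c_k-c)^N$. Each $t^r(c_k-c)$ is a quadratic polynomial in $t^r$. So the roots of this product in $\F^\times$ have multiplicity at most $2N$. Thus there is a finite nonempty set $Z\subset\F^\times$ with
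\begin{equation}\label{h}
J_{\pm1}(hR)w=0,\qquad h=\prod_{z\in Z}(t-z)^{2N}.
\end{equation}

\step{Step 3. Local operators.}

Call $y\in\widehat V$ {\it smooth} if for each $k\neq0$ we have $J_k(h^jR)y=0$ for large $j$. By (\ref{J2}), a smooth vector is also killed by $J_0((h^jR)')$ for large $j$. With (\ref{J}), this shows that the smooth vectors form a submodule. By (\ref{h}) and (\ref{J1}), $w$ is smooth. So every vector of $M=\cU w$ is smooth.

For $z\in Z$, $k\ne0$, $p\in R$ and $y\in M$, define $J_k^z(p)y=J_k(\tilde p)y$. Here $\tilde p$ agrees with $p$ to high order at $z$, and vanishes to high order at the other points of $Z$. This is well defined, and $J_k(p)=\sum_zJ^z_k(p)$ on $M$. Choosing one approximation that works for the finitely many vectors involved, we get from (\ref{J}):
\begin{gather*}
[J_k^z(p),J_l^{z_1}(q)]=0\quad(z\neq z_1),\qquad[a_i,J^z_k(p)]=ikJ^z_k(t^ip),\\
[J^z_k(p),J^z_l(q)]=J^z_{k+l}(lp'q-kpq')\quad(k+l\neq0).
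\end{gather*}
For $k+l=0$, the first relation uses the vanishing of $J_0((h^jR)')$ noted above.

A given vector is killed by $J^z_k((t-z)^jR)$ for large $j$. So the second relation shows that $J_k^z(p)$ shifts generalized eigenvalues of $a_i$ by $ikz^i$. The $J_k(R)$ with $k\ne0$ generate $\cS$. Hence $M=\bigoplus_{\mathbf k\in\Z^Z}M_{\mathbf k}$, where $M_{\mathbf k}\subseteq\widehat V_{\sum k_z}$ and $a_i$ has on $M_{\mathbf k}$ the single generalized eigenvalue
\[
\chi_i+i\sum_zk_zz^i .
\]
Different $\mathbf k$ give different sequences of eigenvalues. So every $\cS$-submodule of $M$ is $\Z^Z$-graded. Every $\cS$-submodule is also stable under the $J^z_k(p)$.

\step{Step 4. Only one point contributes.}

Let $\bar M$ be a simple quotient of the cyclic module $M$, and let $\bar w\neq0$ be the image of $w$. Let $\mathfrak g_z$ be the Lie algebra generated by the operators $J^z_k(p)$ on $\bar M$. By (\ref{J1}), it is generated by the $J^z_{\pm1}(p)$. Call $z$ {\it active} if $\mathfrak g_z\neq0$. The common kernel of $\mathfrak g_z$ is a submodule, so it is zero when $z$ is active.

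Let $z$ be active and let $y\in\bar M$ be nonzero and homogeneous. The $z$-coordinates of the degrees occurring in $U(\mathfrak g_z)y$ form an interval of integers. This interval is infinite. Otherwise the $J^z_k(R)$ would kill $U(\mathfrak g_z)y$ for large $|k|$. Their brackets span $J^z_{\pm1}(R)$, so $\mathfrak g_zy=0$, which is impossible.

Suppose that $z_1\neq z_2$ are both active. Apply $\mathfrak g_{z_1}$ and then $\mathfrak g_{z_2}$ to $\bar w$. For every integer $H\geq1$ we obtain at least $(H+1)^2$ pairs $(k_1,k_2)\in[-H,H]^2$ that occur as degrees of $\bar M$, the other coordinates being zero. By (\ref{spec}), each pair satisfies
\[
(\chi_1+k_1z_1+k_2z_2)(\chi_{-1}-k_1z_1^{-1}-k_2z_2^{-1})\in\Sigma_{1,k_1+k_2}.
\]
For fixed $k_1+k_2$, the left side is quadratic in $k_1$, with leading coefficient $-(z_1-z_2)(z_1^{-1}-z_2^{-1})\ne0$. So there are at most $2(N+1)(4H+1)$ such pairs. This is absurd for large $H$.

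\step{Step 5. The contradiction.}

By Step 4, there is $z\in Z$ with $J_{\pm1}(p)=J_{\pm1}^z(p)$ on $\bar M$ for all $p$. So (\ref{h}) gives $J_{\pm1}((t-z)^{2N}R)\bar w=0$. By (\ref{J2}), the functional $t^i\mapsto i\chi_i$ vanishes on $(t-z)^{4N}R$. Thus $i\chi_i=Q(i)z^i$ for all $i\in\Z$, where $Q$ is a polynomial of degree less than $4N$. Necessarily $Q(0)=0$. Hence, for $i\neq0$, the product $\chi_i\chi_{-i}$ is a polynomial in $i$ of degree less than $8N$. Since $f_0=0$ and $(T-1)^{8N}$ divides $f$, we get $\sum_if_i\chi_i\chi_{-i}=0$. This contradicts (\ref{chi}).\epf

\section{General Case of Bounded Modules}

We return to an arbitrary pair $(\G,D)$ with $n\geq2$. The first lemma turns the nilpotency of $F$ into a quadratic identity. We state it in a local form, which is also needed in Section 5.

For a Laurent polynomial $f=\sum_if_iT^i$ and $N\geq1$, put
\[
g_f=\sum_ii^2f_i(T^i+T^{-i}),\qquad\sum_jG_jT^j=(T-1)^3g_f^{4N+2}.
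\]

\begin{lemma}\label{polar}
There is a constant $C$, depending only on $f$ and $N$, with the following property. Let $0\neq\de\in\G$, $\pa\in\ker\de$, $a_i=ix^{i\de}\pa$ and $F=\sum_if_ia_ia_{-i}$. Let $V$ be a graded module, and let $\al,\be,\theta\in\G$ with $\al(\pa)\be(\pa)\neq0$. Suppose that $F^N$ kills $V_{\theta+\ga+j\de}$ for all $\ga\in\{0,\al,\be,\al+\be\}$ and $|j|\le C$. Then
\[
\sum_jG_jL_{\al+j\de}(\pi)L_{\be-j\de}(\pi')V_\theta=0\qquad\text{for all }\pi,\pi'\in\Lambda^2D.
\]
\end{lemma}

\pf Put $\sE^\al=\bigoplus_jx^{\al+j\de}\otimes\Lambda^2D$ and $\mathcal M=\sE^\al\otimes\sE^\be\otimes V$. Let $t_1,t_2$ be multiplication by $x^\de$ on the first two factors, and put $T=t_1t_2^{-1}$. Let $e_1,e_2$ be the actions of $\de\otimes\pa$ on the two copies of $\Lambda^2D$. Then $e_1^2=e_2^2=0$. The element $a_i$ acts on the three factors by
\[
A_i^1=it_1^i(\al(\pa)+ie_1),\qquad A_i^2=it_2^i(\be(\pa)+ie_2),\qquad A^3_i=a_i .
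\]
All these operators commute. For $I\subseteq\{1,2,3\}$, let $F_I$ be obtained from $F$ by substituting $\sum_{k\in I}A^k_i$ for $a_i$. Since $F$ is quadratic,
\[
B:=F_{123}-F_{13}-F_{23}+F_3=\sum_if_i(A^1_iA^2_{-i}+A^2_iA^1_{-i}).
\]
Modulo the ideal $(e_1,e_2)$, whose cube is zero, $B$ equals $-\al(\pa)\be(\pa)g_f(T)$. So $g_f(T)^{4N+2}$ is a multiple of $B^{4N}$. Expanding $B^{4N}$, we obtain
\begin{equation}\label{null}
(T-1)^3g_f(T)^{4N+2}=F_3^Nr_1+F_{23}^Nr_2+F_{123}^Nr_3+(T-1)^3F_{13}^Nr_4 .
\end{equation}
Here the $r_k$ are polynomials in $t_1^{\pm1},t_2^{\pm1},e_1,e_2$ and the $a_{\pm i}$ with $f_i\ne0$. Their degrees are bounded in terms of $f$ and $N$.

Define $\rho,\rho':\mathcal M\to V$ by sending $\xi=y_1\otimes y_2\otimes v$ to $y_1(y_2v)$ and $y_2(y_1v)$ respectively. Then
\begin{align*}
\rho(F_3^N\xi)&=y_1y_2F^Nv,&\rho(F_{23}^N\xi)&=y_1F^Ny_2v,\\
\rho(F_{123}^N\xi)&=F^Ny_1y_2v,&\rho'(F_{13}^N\xi)&=y_2F^Ny_1v .
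\end{align*}
Moreover $\rho=\rho'$ on $(T-1)^3\mathcal M$. Indeed, by (\ref{br}), a bracket $[L_{\al'+j\de}(\pi),L_{\be'-j\de}(\pi')]$ is a polynomial of degree at most $2$ in $j$.

Apply (\ref{null}) to $(x^\al\otimes\pi)\otimes(x^\be\otimes\pi')\otimes v$ with $v\in V_\theta$, and then apply $\rho$. The $r_k$ change the degree in each factor by a bounded multiple of $\de$. So the right side vanishes if $C$ is large enough. The left side is the required sum.\epf

\begin{lemma}\label{diff}
For each $N$ there is $m\geq2$ with the following property. Let $V$ be a graded module with all $\dim V_\theta\le N$. Let $0\ne\de\in\G$ and $\al,\be\in\G\setminus\F\de$. Then
\begin{equation}\label{om}
\sum_{j=0}^m(-1)^j\binom mjL_{\al+j\de}(\pi)L_{\be-j\de}(\pi')V=0\qquad\text{for all }\pi,\pi'.
\end{equation}
\end{lemma}

\pf Choose $\pa\in\ker\de$ with $\al(\pa)\be(\pa)\neq0$, and $\pi_0$ with $\iota_\de\pi_0=\pa$. By (\ref{br2}), the elements $\al(\pa)^{-1}L_{i\de+k\al}(\pi_0)$ satisfy the relations of the Virasoro-like algebra. Apply Lemma \ref{nil} to each coset of $\Z\de+\Z\al$. It shows that the hypothesis of Lemma \ref{polar} holds for $f=T^s(T-1)^{8N}$, for all $s\geq1$ and all $\theta$.

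We may replace $(\al,\be)$ by $(\al+j\de,\be-j\de)$. So the conclusion of Lemma \ref{polar} holds for every element of the ideal of $\F[T^{\pm1}]$ generated by the $(T-1)^3g_f^{4N+2}$, $s\ge1$. This ideal depends only on $N$. It suffices to show that its only zero in $\F^\times$ is $1$.

For $z\neq1$ we have $g_f(z)=z^sQ_z(s)+z^{-s}Q_{1/z}(s)$, where $Q_z$ is a quadratic polynomial with leading coefficient $(z-1)^{8N}$. If $z\ne-1$, the two exponentials are distinct. If $z=-1$, the two terms are equal. In both cases $g_f(z)\neq0$ for some $s\geq1$.\epf

Write $\Delta_\de$ for the difference operator $(\Delta_\de\tau)_\al=\tau_{\al+\de}-\tau_\al$.

\begin{lemma}\label{embed}
Let $\G$ be finitely generated, and let $V$ be irreducible, nontrivial and bounded. Then $V$ is an $\cS$-submodule of an irreducible $A\cS$-module $A\otimes U$ such that $\dim U<\infty$ and, for some $m$,
\begin{equation}\label{dtau}
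(\Delta_\de^m\tau)_\al=0\qquad\text{whenever }\de\neq0\text{ and }\al\notin\F\de .
\end{equation}
\end{lemma}

\pf Let $\mathcal H_\theta$ be the space of linear maps $\varphi:\sE\to V$ of degree $\theta$. The sum of these spaces is an $A\cS$-module under
\[
(a\varphi)(y)=\varphi(ay),\qquad(Y\varphi)(y)=Y\varphi(y)-\varphi(Y.y).
\]
The maps that vanish on $\sE_\al$ for all $\al$ outside a finite union of affine lines form a submodule. Let $\mathcal H$ be the quotient.

Sending $v$ to the map $y\mapsto yv$ gives an $\cS$-homomorphism $V\to\mathcal H$, $v\mapsto[v]$. By Lemma \ref{gen}(i),(iii), a vector in its kernel is killed by $\cS$. So it is injective. Identity (\ref{om}) holds for all $\al$ off one line, so in $\mathcal H$ we have
\begin{equation}\label{rel}
\sum_{j=0}^m(-1)^j\binom mjx^{j\de}\,[L_{\be-j\de}(\pi)v]=0\qquad(\be\notin\F\de).
\end{equation}

By Lemma \ref{gen} again, $V=\cS V=\sum_{\be\notin\F\de}\cS_\be V$. Hence (\ref{rel}) gives $[V]\subseteq\sum_{j=1}^mx^{j\de}[V]$ for every $\de\neq0$. Let $\de$ run over a basis of $\G$ and its negatives. We find that the $A\cS$-module $A[V]$ is the sum of the $x^\ga[V]$ for which all coordinates of $\ga$ lie in $\{0,\dots,m-1\}$. So its degree zero part is finite-dimensional.

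That part is spanned by the $x^\ga[v]$ with $v\in V_{-\ga}$, and
\[
\tau_\al(\pi)\,x^\ga[v]=\pi(\al,\ga)x^\ga[v]+x^{\ga-\al}[L_\al(\pi)v].
\]
Thus (\ref{dtau}) follows from (\ref{rel}) with $(\be,\de)$ replaced by $(\al,-\de)$. Finally, $A[V]$ has finite length as an $A\cS$-module, and $V$ embeds in one of its composition factors.\epf

\begin{lemma}\label{jet}
Let $\G$ be finitely generated. An irreducible $A\cS$-module $A\otimes U$ with $\dim U<\infty$ that satisfies {\rm(\ref{dtau})} is a tensor module.
\end{lemma}

\pf The operators $\tau_\al(\pi)$ act irreducibly on $U$.

\step{Step 1. The function $\tau$ is polynomial away from $0$.}

Put $\sigma^\de=\Delta^m_\de\tau$, which is supported on $\F\de$. Let $\mathbf 1$ be the indicator function of $0$. For independent $\de,\de'$, evaluate $\Delta_{\de'}^m\sigma^\de=\Delta^m_\de\sigma^{\de'}$ at the points of $\G\cap\F\de$. This gives
\[
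(-1)^m\sigma^\de=\Delta^m_\de(\sigma_0^{\de'}\mathbf 1).
\]
At $0$ it says $\sigma^\de_0=\sigma^{\de'}_0$. So $c=(-1)^m\sigma_0^\de$ does not depend on $\de$, and $p=\tau-c\mathbf 1$ is killed by every $\Delta^m_\de$. Hence $p$ is a polynomial. By density, it satisfies (\ref{tau}) identically on $W\times W$. Let $p^k$ be its homogeneous part of degree $k$.

\step{Step 2. The parts of degree $k\neq2$.}

The terms of degrees $0$ and $1$ in $\al$ in (\ref{tau}) are
\[
[p^0(\pi),p_\be(\pi')]=0,\qquad[p^1_\al(\pi),p_\be(\pi')]=-\pi'(\al,\be)p^0(\pi).
\]
So $p^0$ is scalar, and taking traces gives $p^0=0$. Thus $\tau=p$, and $p^1$ is scalar.

Now put $\pi'=\pi$ in (\ref{tau}) and take traces. We see that $\operatorname{tr}p_\al(\pi)$ is additive in $\al$ whenever $\pi(\bG,\bG)\neq0$. Such $\pi$ span $\Lambda^2D$, so $p^k$ is traceless for $k\geq2$.

Let $\mathfrak t_k$ be the span of the values of $p^k$. Comparing bidegrees in (\ref{tau}) gives $[\mathfrak t_k,\mathfrak t_l]\subseteq\mathfrak t_{k+l-2}$ for $k,l\geq2$. So $\mathfrak t=\sum_{k\geq2}\mathfrak t_k$ is a Lie algebra of traceless operators acting irreducibly on $U$. It is therefore semisimple or zero. Its nilpotent ideal $\sum_{k\geq3}\mathfrak t_k$ must vanish.

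\step{Step 3. The part of degree $2$.}

Put $Y=S^2W\otimes\Lambda^2D$. Define linear maps $q:Y\to\mathfrak t$ and $\varepsilon:Y\to W\otimes D$ by
\[
q(\al^2\otimes\pi)=p^2_\al(\pi),\qquad\varepsilon(\al^2\otimes\pi)=\al\otimes\iota_\al\pi .
\]
The space $W\otimes D$ acts on $W$ and on $D$ by the formulas of Section 2, preserving their pairing. Hence it acts on $Y$. The part of bidegree $(2,2)$ in (\ref{tau}) reads
\begin{equation}\label{q}
[q(y),q(y')]=q(\varepsilon(y)y').
\end{equation}
Let $\bar\varepsilon(y)$ be the operator induced by $\varepsilon(y)$ on $\bG$. The map $\bar\varepsilon:Y\to sl(\bG)$ is onto and also satisfies (\ref{q}). So $q(\ker\bar\varepsilon)$ is an ideal of $\mathfrak t$.

If $\bar\varepsilon(y)=0$, then $\varepsilon(y)$ maps $W$ into $K$ and kills $K$. Likewise it maps $D$ into the annihilator of $\bG$ and kills that annihilator. So it is nilpotent on $Y$. By (\ref{q}) and Engel's theorem, the ideal $q(\ker\bar\varepsilon)$ is nilpotent, hence zero.

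Thus $q$ factors through an irreducible representation of $sl(\bG)$ on $U$, and $\tau_\al(\pi)=p^1_\al(\pi)+e_\al(\pi)$. Since $\tau_\al(\pi)=0$ when $\iota_\al\pi=0$, the scalar function $p^1$ is a twist.\epf

We now remove the assumption of finite generation. Let $V$ be irreducible with finite multiplicities, graded so that $V_0\neq0$. Call a finitely generated subgroup $\G'\subseteq\G$ {\it large} if it spans $\bG$ and $V_0$ is a simple $\cU'_0$-module, where $\cU'$ is the enveloping algebra of $\cS(\G',D)$. Since $\End V_0$ is finite-dimensional, the large subgroups form a directed set with union $\G$.

Let $V(\G')$ be the irreducible $\cS(\G',D)$-module with degree zero part $V_0$. Explicitly,
\[
V(\G')_\theta=\cU'_\theta V_0\big/\{v\in\cU'_\theta V_0\mid\cU'_{-\theta}v=0\}.
\]
If $\G'\subseteq\G''$, then $V(\G')$ is a subquotient of $V(\G'')$. For each $\theta$, we have $\dim V(\G')_\theta\le\dim V_\theta$, with equality when $\G'$ is sufficiently large.

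\begin{lemma}\label{limit}
If $V(\G')$ is bounded for every large $\G'$, then $V$ is a subquotient of a tensor module.
\end{lemma}

\pf Let $\mathcal P(\G')$ be the set of pairs $(\nu,U)$ for $\G'$, with $U$ taken up to isomorphism, such that $V_0$ is a $\cU'_0$-subquotient of $\sT(\nu,U)_0$. It is nonempty by Lemmas \ref{embed} and \ref{jet}; if $V(\G')$ is trivial, take $(0,\F)$. It is also finite. Indeed, (\ref{eig}) determines $\nu$ up to sign, and by Lemma \ref{irr}(i) either $U$ is an exterior power or $\dim U=\dim V_0$.

Restriction makes the $\mathcal P(\G')$ an inverse system of nonempty finite sets. So its limit contains a pair $(\nu,U)$ for $\G$. Choose $\G'$ such that $\cU'_0$ and $\cU_0$ have the same image in $\End(V_0\oplus\sT(\nu,U)_0)$. Then $V_0$ is a $\cU_0$-subquotient of $\sT(\nu,U)_0$, and the lemma follows.\epf

Together with Lemma \ref{irr}, this proves:

\begin{theorem}\label{bdd}
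If $\dim\bG\geq2$, then the nontrivial irreducible bounded $\cS(\G,D)$-modules are exactly the modules of Theorem {\rm\ref{iso}}.
\end{theorem}

\section{The Case of Unbounded Modules}

In this section $\bG=D^*$. In the first three lemmas, $V$ is a nontrivial irreducible module with finite multiplicities. In particular, no nonzero vector of $V$ is killed by $\cS$. A {\it height} of $V$ is a nonzero additive map $\ell:\G\to\mathbb R$ that is bounded above on the support of $V$.

\begin{lemma}\label{half}
If $\G$ is finitely generated and $V$ is unbounded, then $V$ has a height.
\end{lemma}

\pf Choose a basis $\es_1,\dots,\es_r$ of $\G$ with $\es_1,\es_2$ independent. Put $B=\{0,\pm\es_1,\dots,\pm\es_r\}$, and give $\G_{\mathbb R}=\G\otimes\mathbb R$ the corresponding $l^1$-norm.

For a homogeneous vector $v\neq0$, let $\mathcal C$ be the set of $\xi\in\G_{\mathbb R}$ that have a neighborhood $O$ with
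\[
\cS_\al v=0\quad\text{for all }\al\in\G\cap sO\text{ and all sufficiently large real }s.
\]
This is an open cone, and $0\notin\mathcal C$. For $Y\in\cS_\be$ we have $\cS_\al Yv\subseteq\cS_{\al+\be}v+Y\cS_\al v$. By irreducibility, $\mathcal C$ therefore does not depend on $v$.

The cone is convex. Indeed, let $\xi,\xi'\in\mathcal C$. Any $\al\neq0$ near $s(\xi+\xi')$ is a sum $\be+\be'$ of independent elements, with $\be$ at bounded distance from $s\xi$. Then $\be'$ is near $s\xi'$, and Lemma \ref{gen}(i) gives $\cS_\al v=0$ for large $s$.

Let $\xi,\eta\in\G$ with $|\eta|\le k-4$. Then $k\xi+\eta$ is a sum of $k$ elements of $\xi+B$ that include $\xi\pm\es_1$ and $\xi\pm\es_2$. By Lemma \ref{gen}(ii), the $\cS_{\xi+\es}$ with $\es\in B$ generate a subalgebra containing $\cS_{k\xi+\eta}$. Taking $\xi=0$, we see that the $\cS_\es$ generate $\cS$. For general $\xi$ we obtain:
\begin{equation}\label{cone}
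\text{if $\cS_{\xi+\es}v=0$ for some homogeneous $v\ne0$ and all $\es\in B$, then $\xi\in\mathcal C$.}
\end{equation}
Choose $\theta$ with $\dim V_\theta>\dim D\cdot\sum_{\es\in B}\dim V_\es$. Some nonzero $v\in V_\theta$ is then killed by all $\cS_{-\theta+\es}$. So $\mathcal C\neq\emptyset$, and there is a linear functional $\ell$ that is positive on $\mathcal C$.

Fix $\xi\in\mathcal C\cap\G$ and $\theta\in\G$. We claim that $V_{\theta+k\xi}=0$ for large $k$. By Lemma \ref{gen}, there is a finite set $B'\subset\G\setminus\F\xi$ such that the $\cS_\es$ with $\es\in B'$ generate $\cS$. Choose $j_0\geq1$ with $\cS_{\es+j\xi}V_\theta=0$ for all $\es\in B'$ and $j\geq j_0$.

Let $k\geq j_0$, $v\in V_{\theta+k\xi}$ and $\es\in B'$. For $j\geq1$, the space $\cS_{\es+jk\xi}$ kills $\cS_{-k\xi}v\subseteq V_\theta$. If it also kills $v$, then so does
\[
\cS_{\es+(j-1)k\xi}=[\cS_{\es+jk\xi},\cS_{-k\xi}].
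\]
It does kill $v$ for large $j$. Descending to $j=0$ gives $\cS_\es v=0$. Hence $v=0$, which proves the claim.

By the claim, there is $\zeta\in\G$ with $V_{\zeta+\es}=0$ for all $\es\in B$. If $V_\theta\neq0$, then (\ref{cone}) gives $\zeta-\theta\in\mathcal C$. So $\ell(\theta)<\ell(\zeta)$.\epf

\begin{lemma}\label{depth}
Let $\G$ be arbitrary. Let $\ell$ be a height of $V$, with supremum $s$ on the support.

{\rm(i)} If $\ell(\be)>0$, then $\cS_{-\be}$ kills no nonzero homogeneous vector. Hence $\dim V_{\theta+\be}\leq n\dim V_\theta$ for all $\theta$.

{\rm(ii)} Every height of $V$ is a positive multiple of $\ell$.

{\rm(iii)} For each $N\geq1$ there is a constant $C_N$, depending only on $N$, such that whenever $\ell(\de)>0$, some $\theta$ satisfies $\ell(\theta)\geq s-C_N\ell(\de)$ and $\dim V_\theta>N$.
\end{lemma}

\pf (i) Suppose $\cS_{-\be}v=0$, and let $\al\notin\F\be$. Then $\cS_{\al+j\be}v=0$ for large $j$. Taking brackets with $\cS_{-\be}$ repeatedly gives $\cS_\al v=0$. These $\cS_\al$ generate $\cS$, so $v=0$.

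(ii) By (i), the support is stable under subtracting any $\be$ with $\ell(\be)>0$. So any other height is nonnegative on all such $\be$. This forces it to be a positive multiple of $\ell$.

(iii) Normalize $\ell(\de)=1$. Suppose that $\dim V_\theta\le N$ whenever $\ell(\theta)\geq s-C_N$, with $C_N$ to be chosen. Take $\be\in\G\setminus\F\de$ with $-1\le\ell(\be)<0$, and take $0\neq v\in V_\theta$ with $\ell(\theta)>s-1$. Put
\[
y_j=L_{\be+j\de}(\pi)L_{\be-j\de}(\pi')v .
\]
By (i), we can choose $\pi,\pi'$ with $y_0\neq0$. On the other hand, $y_j=0$ for $j\le-2$, since then $\ell(\theta+\be-j\de)>s$. Let $j_0\in\{-1,0\}$ be the least index with $y_{j_0}\ne0$.

Choose $\pa\in\ker\de$ with $\be(\pa)\neq0$. We apply Lemma \ref{polar} with $f=T$, so that $F=a_1a_{-1}$ and $g_f=T+T^{-1}$. The operator $a_1$ raises $\ell$, so it is locally nilpotent. It commutes with $a_{-1}$. Hence $F^N$ kills every homogeneous subspace of dimension at most $N$.

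Let $G_b$ be the top nonzero coefficient in that lemma, and use the pair $\be+(j_0-b)\de$, $\be-(j_0-b)\de$. All degrees in its hypothesis have height at least $s-C_N$ if $C_N$ is large enough in terms of $N$. We get
\[
0=\sum_jG_jy_{j+j_0-b}=G_by_{j_0},
\]
a contradiction.\epf

\begin{lemma}\label{disc}
Let $\G$ be arbitrary. If $V$ is unbounded, then it has a height with image $\Z$.
\end{lemma}

\pf Shift the grading so that $V_0\ne0$. By Lemma \ref{limit}, $V(\G_1)$ is unbounded for some large $\G_1$. Then $V(\G')$ is unbounded for every large $\G'\supseteq\G_1$, and it has a height $\ell_{\G'}$ by Lemma \ref{half}.

By Lemma \ref{depth}(i), $V(\G')$ is bounded on $\ker\ell_{\G'}$. So $\ell_{\G'}$ is nonzero on $\G_1$. By Lemma \ref{depth}(ii), these heights can be normalized to be the restrictions of one additive map $\ell:\G\to\mathbb R$.

Fix $\de\in\G_1$ with $\ell(\de)>0$, and put $N=n\dim V_{-\de}$. By Lemma \ref{depth}(i), $\dim V(\G')_\theta\le N$ whenever $\ell(\theta)\geq0$. By Lemma \ref{depth}(iii), we get $\ell<C_N\ell(\de)$ on the support of $V(\G')$. This bound does not depend on $\G'$, so $\ell$ is a height of $V$.

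Now apply Lemma \ref{depth} to $V$ itself. By (i), the multiplicities in the region $\ell\geq s-1$ are bounded by some $N'$. By (iii), $C_{N'}\ell(\de')>1$ whenever $\ell(\de')>0$. So $\ell(\G)$ is discrete, and we can rescale $\ell$.\epf

\begin{lemma}\label{fin}
Let $\ell:\G\to\Z$ be surjective, and let $X$ be a nontrivial irreducible $\cS^0$-module with finite multiplicities. Then $\sL=\sL(\ell,X)$ has finite multiplicities if and only if $X$ is admissible, up to a shift.
\end{lemma}

\pf Fix $\be$ with $\ell(\be)=1$.

\step{Necessity.} By Lemma \ref{depth}(i), $X$ is bounded. If $\dim\bG_0\geq2$, Theorem \ref{bdd} applies.

Let $\dim\bG_0=1$. After a shift, $X$ is a quotient of the commutative algebra $U(\cS^0)$ in which all nonzero homogeneous elements are invertible, and $X_0=\F$. Since $\F^\times$ is divisible, $X$ is the group algebra of its support. So $X=X_\psi$ for some function $\psi\neq0$ with $\psi(0)=0$.

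For $a,b\in\G_0$, the bracket $[L_{\be+a},L_{b-\be}]$ acts on $X$ as $\psi(a+b)x^{a+b}$. Also $[L_a,L_{b-\be}]=\pi(\be,a)L_{a+b-\be}$. It follows that $L_{\be+a'}L_{\be+a}L_{b-\be}L_{-b-\be}\cdot1$ equals $x^{a+a'}$ times
\[
\psi(a+b)\psi(a'-b)+\psi(a-b)\psi(a'+b)+\pi(\be,a+b)^2\psi(a+a').
\]
As $b$ varies, these functions of $(a,a')$ span a finite-dimensional space, because $\dim\sL_{-2\be}<\infty$. The last terms span a space of dimension at most $3$.

Write $\psi_b=\psi(\,\cdot+b)$. The symmetric products $\psi_b\psi_{-b}$ therefore all lie in $S^2H$, for some finite-dimensional space $H$ of functions. The factors of a nonzero product in $S^2H$ lie in $H$. So every $\psi_b$ lies in $H$, and $\psi$ is exp-polynomial.

\step{Sufficiency.} By Lemma \ref{gen}(i), $\cS^{\pm1}$ generates $\bigoplus_{j>0}\cS^{\pm j}$. Let $\ell(\theta)=-k<0$. Then $\sL_\theta$ is spanned by the vectors
\[
v=L_{b_1-\be}(\pi_1)\cdots L_{b_k-\be}(\pi_k)\,y,\qquad b_i\in\G_0,\quad y\in X_{\theta+k\be-\sum b_i}.
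\]
By irreducibility, a vector $v\in\sL_\theta$ is determined by the function
\[
\Phi_v(a,\pi')=L_{a_1+\be}(\pi'_1)\cdots L_{a_k+\be}(\pi_k')\,v\in X\qquad(a_i\in\G_0).
\]
We have $X\subseteq\F[\G_0]\otimes U$, where $U=\F$ in case (b). So we may regard $\Phi_v$ as $U$-valued. We must show that the $\Phi_v$ span a finite-dimensional space.

Reorder the factors by commutation. This writes $\Phi_v$ as a finite sum, whose shape depends only on $k$, of terms $Z_1\cdots Z_jy$. Each $Z_i$ is an iterated bracket of the given factors that lies in $\cS^0$. By (\ref{br2}), $Z_i=L_{c_i}(\tilde\pi_i)$. Here $c_i$ is a sum of some of the $a$'s and $b$'s, and $\tilde\pi_i$ is a polynomial in the $a$'s, the $b$'s and the bivectors.

In case (a), $X$ is a submodule of a tensor module. By (\ref{AS}), $\Phi_v$ is a polynomial of bounded degree in $b_i\in D^*$, $\nu_{b_i}\in\Lambda^2D^*$, $\pi_i\in\Lambda^2D$ and $y\in U$. Its coefficients are fixed functions of $(a,\pi')$. These finitely many coefficients span a space containing all the $\Phi_v$.

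In case (b), the outermost bracket in $Z_i$ has the form
\[
[L_\ga,L_{c_i-\ga}]=\ell(\ga)\pi(\be,c_i)L_{c_i}.
\]
So $Z_i$ acts as a polynomial times $\psi(c_i)x^{c_i}$. Since $\psi$ is exp-polynomial, $\psi(a+b)$ is a finite sum of products of a function of $a$ and a function of $b$. The same conclusion follows.\epf

\noindent{\bf Proof of Theorem \ref{main}.} The bounded modules are given by Theorem \ref{bdd}. Let $V$ be irreducible and unbounded, with finite multiplicities. By Lemma \ref{disc}, it has a surjective height $\ell:\G\to\Z$. After a shift, the maximum of $\ell$ on the support is $0$. By the Poincar\'e--Birkhoff--Witt theorem, $X=\bigoplus_{\theta\in\G_0}V_\theta$ is an irreducible $\cS^0$-module, and $V\simeq\sL(\ell,X)$. The module $X$ is nontrivial, since otherwise $V$ would be trivial. By Lemma \ref{fin}, it is admissible up to a shift.

Conversely, for admissible $X$, the module $\sL(\ell,X)$ has finite multiplicities by Lemma \ref{fin}. It is unbounded by Lemma \ref{depth}(iii). It determines $\ell$ by Lemma \ref{depth}(ii), and hence also its top $X$.\epf

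\noindent{\bf Proof of Corollary \ref{cor}.} The irreducible case follows from Theorem \ref{main}. Let $V$ be indecomposable and reducible. Then $\cS V\neq0$.

Choose a finitely generated spanning subgroup $\G'$ and a homogeneous vector $v$ with $\cS'v\neq0$, where $\cS'=\cS(\G',D)$. The algebra $\cS'$ is perfect and finitely generated. So $M=\cU'\cS'v$ is a finitely generated module with $\cS'M=M$, and it has a nontrivial irreducible quotient. By Theorem \ref{bdd} and (\ref{eig}), some $L_{-\al}L_\al$ has a nonzero eigenvalue on $V$. Hence $V$ has a nontrivial irreducible $\cS$-subquotient.

The support of this subquotient misses at most one degree. So, after a shift, $V$ is a nonsplit extension with factors $\sD_{0,0}$ and the trivial module in degree $0$. By Theorem \ref{main}, $\sD_{0,0}$ is isomorphic to its graded dual. Dualizing if necessary, we may assume that it is the submodule.

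Write $L_\al v_0=\phi(\al)v_\al$, with $\phi(0)=0$. Then $\phi\neq0$. The module axioms say exactly that $\phi(\al+\be)=\phi(\al)+\phi(\be)$ for independent $\al,\be$. If $\al,\be$ lie on one line through $0$, choose $\ga\in\G$ off that line and expand $\phi(\al+\be+\ga)$ in two ways. This shows that $\phi$ is additive. Thus $V\simeq\mathscr A_\phi$.\epf

\end{document}
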